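\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=false]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{Existence and Number of Domain Walls\\ for Ferromagnetic Nanowires with Several Notches}
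\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the domain walls in the one-dimensional model of a ferromagnetic nanowire with variable cross-section. C\^ote, Court\`es, Ferri\`ere, Godard-Cadillac and Privat proved that a wire with one Lipschitz, compactly supported, unimodal notch carries exactly one domain wall. We prove that a wire with $N$ notches carries at most $N$. Moreover, the number of all stationary walls, stable or not and counted with multiplicity, is at most the number of turning points of the cross-section. Nothing is assumed on the regularity, width, symmetry or spacing of the notches, and they need not be shallow. Both bounds are attained by every profile after a large enough dilation.

The proof prescribes an imaginary value for the angle of the magnetization at one point. The imaginary part of the resulting energy solves a linear elliptic equation in a half-plane. Its normal derivative on the boundary has the sign of the pinning force, up to orientation, and its value at infinity is $\pi$ times the derivative of the cross-section. The maximum principle compares the two.
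\end{abstract}

\section{Introduction}

\subsection{Pinning by notches}

In a thin ferromagnetic wire the magnetization tends to point along the axis, in one of the two possible directions. The transition layer between these two states is a domain wall. In a uniform wire it slides freely, and storage devices use notches to hold it at chosen places \cite{PHT}. It is therefore important to know at how many places a given wire can hold a wall.

For a single notch the question has been answered in three steps. Carbou and Sanchez \cite{CS} constructed a stable wall in a symmetric notch. Ignat \cite{Ignat} proved uniqueness when the centre of the wall is prescribed. C\^ote, Court\`es, Ferri\`ere, Godard-Cadillac and Privat \cite{CCFGP} then removed both the symmetry and the constraint on the centre. They also observed that uniqueness can fail with two notches. This article gives the optimal bound for any number of notches.

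\subsection{The model and its energy}

We fix $s_0\in(0,1)$ and denote by $\sS$ the set of measurable functions $s:\R\to[s_0,1]$. Such a function is the area of the cross-section. The energy of a magnetization $\m:\R\to\mathbb S^2$ is
\[
E_s(\m)=\frac12\int_\R\big(|\partial_x\m|^2+m_2^2+m_3^2\big)\,s(x)\diff x .
\]
We write $\mathcal H^1_{\neq}$ for the set of magnetizations of finite energy with $\m(\pm\infty)=\pm\mathbf e_1$, and
\begin{equation}\label{eq:min}
\mathfrak m=\inf_{\m\in\mathcal H^1_{\neq}}E_s(\m).
\end{equation}
The critical points of $E_s$ are the steady states of the Landau--Lifshitz--Gilbert equation of the wire. They are planar \cite{CS,CCFGP}: the components $m_2$ and $m_3$ solve the same linear equation, and their Wronskian $s(m_2m_3'-m_3m_2')$ is constant and integrable, hence zero. Up to a rotation about $\mathbf e_1$ we thus have $\m=(\sin\theta,\cos\theta,0)$, where
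\begin{equation}\label{eq:Px}
(s\theta')'+s\sin\theta\cos\theta=0\quad\text{in }\R .
\end{equation}
For such a magnetization we write $E_s(\theta)$ instead of $E_s(\m)$.

\subsection{Walls and notches}

\begin{definition}\label{def:wall}
A \emph{stationary wall} is a non-decreasing solution $\theta$ of \eqref{eq:Px} with finite energy and $\theta(\pm\infty)=\pm\pi/2$. It is a \emph{domain wall} if $(\sin\theta,\cos\theta,0)$ is a local minimizer of $E_s$ for the $H^1$ distance. It is \emph{non-degenerate} if $(sv')'+s\cos(2\theta)v=0$ has no non-zero solution in $H^1(\R)$.
\end{definition}

This notion of domain wall is that of \cite[Definition~1]{CCFGP}. A stationary wall is an intersection of two invariant manifolds of \eqref{eq:Px}, and as such it has a \emph{multiplicity} $\mu\ge1$ (Definition~\ref{def:mult}). The multiplicity equals $1$ exactly when the wall is non-degenerate.

We count notches in a way that allows jumps and flat parts. We say that $s$ \emph{shows the pattern} $(\eps_0,\dots,\eps_n)\in\{-,+\}^{n+1}$ if it has Lebesgue points
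\[
p_0<q_0\le p_1<q_1\le\dots\le p_n<q_n
\qquad\text{with}\qquad \eps_j\big(s(q_j)-s(p_j)\big)>0\quad\text{for all }j.
\]
A pattern is \emph{alternating} if $\eps_{j+1}=-\eps_j$ for all $j$.

\begin{definition}
Let $s\in\sS$ be non-constant. Its \emph{number of turning points} $K(s)$ is the supremum of the $n\ge0$ such that $s$ shows an alternating pattern of length $n+1$. Its \emph{number of notches} $N(s)$ is the supremum of the $n\geq0$ such that $s$ shows the pattern $(-,+,\dots,-,+)$ of length $2n$.
\end{definition}

For smooth $s$, the number $K(s)$ counts the sign changes of $s'$, and $N(s)$ counts those from $-$ to $+$. In all cases $K(s)\le2N(s)+1$.

\subsection{Main results}

\begin{theorem}\label{th:main}
Let $s\in\sS$ be non-constant, with $N(s)<\infty$.
\begin{itemize}
\item[(i)] There are at most $K(s)$ stationary walls, counted with multiplicity.
\item[(ii)] There are at most $N(s)$ domain walls.
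\item[(iii)] For all large $L$, the profile $s(\cdot/L)$ carries exactly $K(s)$ stationary walls, all non-degenerate, and exactly $N(s)$ domain walls.
\item[(iv)] If $s(x)\to1$ as $|x|\to\infty$, then $K(s)=2N(s)-1$, and the infimum \eqref{eq:min} is attained by a domain wall.
\end{itemize}
\end{theorem}

Thus $N$ notches cut into a uniform wire produce between $1$ and $N$ domain walls, and at most $2N-1$ stationary walls. The existence and uniqueness theorem of \cite{CCFGP} concerns the case $N=1$, with $s$ Lipschitz and equal to $1$ outside a compact set. In the case of one notch we obtain the following statement, in which the two ends of the wire may differ.

\begin{corollary}\label{cor:one}
Let $s\in\sS$ be non-constant, non-increasing on $(-\infty,0)$ and non-decreasing on $(0,\infty)$, with limits $s_\pm$ at $\pm\infty$.
\begin{itemize}
\item Equation \eqref{eq:Px} has at most one solution $\theta_s$ of finite energy, monotone or not, such that $\theta_s(\pm\infty)=\pm\pi/2$.
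\item This solution exists if and only if $\mathfrak m<2\min(s_-,s_+)$. In particular it exists if $s_-=s_+$.
\item When it exists, it is increasing and non-degenerate, and it gives the only minimizer of \eqref{eq:min} up to rotations about $\mathbf e_1$. It is odd if $s$ is even. If $x_s$ is its zero, then
\begin{equation}\label{eq:decay}
\frac\pi2-|\theta_s(x)|\le2\arctan e^{-|x-x_s|}\qquad\text{for all }x\in\R .
\end{equation}
\end{itemize}
\end{corollary}

The bound also holds period by period. For an interval $I$, let $N(s;I)$ be defined like $N(s)$, using only points of $I$. The number of notches per period of a $T$-periodic profile is $\nu=\limsup_{n\to\infty}N(s;(0,nT))/n$.

\begin{theorem}\label{th:per}
Let $s\in\sS$ be non-constant and $T$-periodic, with $\nu<\infty$ notches per period. Up to translations by $T\Z$, there are at most $2\nu$ stationary walls counted with multiplicity, and between $1$ and $\nu$ domain walls. If $\nu=1$, there are exactly two stationary walls, both non-degenerate, and exactly one of them is a domain wall.
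\end{theorem}

These theorems count single walls, as in Definition~\ref{def:wall}. The restriction is necessary: with two notches, the number of non-monotone solutions with the same limits can be arbitrarily large (Proposition~\ref{prop:nonmon}).

\medskip

Pinning by several inhomogeneities has been studied for related bistable equations, mostly in asymptotic regimes. Slowly varying coefficients are treated in \cite{Nakashima}, and coefficients of small amplitude in \cite{BDK}. Mori, Ogawa and Sintavanuruk \cite{MOS} obtain an exact count with no small parameter, for a piecewise linear reaction and a two-valued periodic coefficient, where the fronts are explicit. We know of no earlier bound for \eqref{eq:Px} in terms of the number of notches when $N\ge2$.

The regime of small amplitude explains why such a bound is plausible. To first order in $1-s$, the energy of a wall centred at $x_0$ is $\int s(x)\cosh^{-2}(x-x_0)\diff x$. Convolution with $\cosh^{-2}$ does not increase the number of sign changes, by Schoenberg's theory of P\'olya frequency functions (see \cite{Karlin}). Theorem~\ref{th:main} says that this variation diminishing property survives in the nonlinear problem.

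The mountain-pass argument of \cite{CCFGP} uses the stability of all stationary walls, which is lost for two notches. We proceed differently. Let $\cF(z,\phi)$ be the energy of the configuration that takes the value $\phi$ at the point $z$ and solves the equation on both sides of $z$. Stationary walls are the critical points of $F=\cF(\cdot,0)$. We show that $\cF(z,i\beta)$ is well defined for \emph{all} $\beta\ge0$, and that $\Phi(z,\beta)=-\Im\cF(z,i\beta)$ has three properties when $s$ is smooth and constant near $\pm\infty$:
\begin{itemize}
\item it solves a linear elliptic equation with no term of order zero;
\item it vanishes for $\beta=0$, where $\partial_\beta\Phi$ has the sign of $F'$;
\item it tends to $\pi s'$ as $\beta\to\infty$.
\end{itemize}
The maximum principle then transfers every sign change of $F'$ to $s'$.

Several ingredients come from elsewhere. For $\phi=0$, the constrained problem is that of \cite{Ignat}. The linear transport equation for the difference of two solutions of a Hamilton--Jacobi equation, used in the complex domain, is a standard tool for the splitting of separatrices \cite{Sauzin}. First-order equations with a non-real speed are used as elliptic equations in the theory of limit shapes \cite{KO}. Counting critical points by following level sets up to the boundary is classical in two dimensions \cite{Alessandrini}. The main new points are the construction of $\cF$ along the whole imaginary axis, with ellipticity everywhere, and the computation of its limit at infinity.

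\medskip

Section~\ref{sec:exist} constructs $\cF$ and proves the existence of a domain wall. Section~\ref{sec:count} studies $\Phi$ and ends with the proof of Theorem~\ref{th:main}; its key statement is Proposition~\ref{prop:key}. Section~\ref{sec:cons} treats single notches, periodic wires and non-monotone solutions.

\section{Existence of half-walls and of a domain wall}\label{sec:exist}

\subsection{Change of variable and complex half-walls}

As in \cite{CCFGP}, we set $y=\int_0^x\diff u/s(u)$ and $\sigma(y)=s(x)$. This change of variable is increasing and bi-Lipschitz, so it preserves $H^1$ and Lebesgue points. Hence $\sigma\in\sS$ shows the same patterns as $s$. The profile $s(\cdot/L)$ corresponds to $\sigma(\cdot/L)$, and $\sigma$ is periodic if $s$ is. From now on we use the variable $y$ unless otherwise stated. The equation and the energy become
\begin{equation}\label{eq:P}
\theta''+\sigma^2\sin\theta\cos\theta=0,
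\qquad
E_s(\theta)=\frac12\int\big(\theta'^2+\sigma^2\cos^2\theta\big)\diff y .
\end{equation}
We keep these formulas, with no complex conjugation, when $\theta=a+ib$ is complex-valued. The equation then reads
\begin{equation}\label{eq:ab}
a''=-\sigma^2\cosh(2b)\sin a\cos a,\qquad b''=-\sigma^2\cos(2a)\sinh b\cosh b .
\end{equation}
We shall often use the identities
\begin{equation}\label{eq:trig}
\cos\theta=\cos a\cosh b-i\sin a\sinh b,\qquad |\cos\theta|^2=\cos^2a+\sinh^2b\le\cosh^2b .
\end{equation}
Let $\Sigma=\{\phi\in\C:0\le\Re\phi\le\pi\}$.

\begin{definition}
A \emph{half-wall} starting from $(z,\phi)\in\R\times\Sigma$ is a solution $\theta:[z,\infty)\to\Sigma$ of \eqref{eq:P} with $\theta(z)=\phi$ and $\theta-\pi/2\in H^1(z,\infty)$.
\end{definition}

A half-wall belongs to $W^{2,\infty}$, and $(\theta,\theta')\to(\pi/2,0)$ at infinity. If $\theta$ is a half-wall, so are $\bar\theta$, $\pi-\theta$, and the restrictions of $\theta$ to smaller half-lines.

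\subsection{Estimates that do not depend on the starting value}

\begin{lemma}\label{lem:basic}
Let $\theta=a+ib$ be a half-wall on $[z,\infty)$ with $a(z)\le\pi/2$.
\begin{itemize}
\item[(i)] Either $a\equiv\pi/2$, or $a$ is concave with $a<\pi/2$ and $a'>0$ on $[z,\infty)$.
\item[(ii)] On $(z,\infty)$, the function $V=\log(\cosh b/\sin a)\geq0$ satisfies
\begin{equation}\label{eq:V}
V'\le0,\qquad V''\ge\sigma^2|\cos\theta|^2,\qquad V''\ge2\sigma|V'| .
\end{equation}
Moreover $\Re\big(\theta'\,\overline{\cos\theta}\big)\ge0$ on $[z,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:ab}, the function $u=\pi/2-a\in[-\pi/2,\pi/2]$ solves $u''=cu$ with $c\ge0$ bounded. So $u^2$ is convex and tends to $0$, hence is non-increasing. If $u$ vanishes at a point, it vanishes to the right of that point, and then everywhere. Otherwise $u$ is positive, convex and tends to $0$, so $u'<0$.

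(ii) We have $V'=b'\tanh b-a'\cot a$. Using \eqref{eq:ab} and $\cosh 2b=1+2\sinh^2b$, we get
\[
V''=G+\sigma^2\big(\cos^2a\cosh2b-\cos2a\sinh^2b\big)=G+\sigma^2|\cos\theta|^2,
\qquad G=\frac{b'^2}{\cosh^2b}+\frac{a'^2}{\sin^2a}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:trig} give $|V'|\le|\cos\theta|\sqrt G$, whence $V''\ge2\sigma|V'|$. As $V$ is convex and tends to $0$, we have $V'\le0$. Finally $\Re(\theta'\,\overline{\cos\theta})=-V'\sin a\cosh b$.
\end{proof}

The next lemma relies on the barrier argument of Keller and Osserman \cite{Keller,Osserman}.

\begin{lemma}\label{lem:est}
There is $C$, depending only on $s_0$, such that every half-wall $\theta=a+ib$ on $[z,\infty)$ satisfies
\begin{align}
\cosh b(z+d)&\le C/d &&\text{for }0<d\le1,\label{eq:KO}\\
|\theta(z+d)-\pi/2|+|\theta'(z+d)|&\le Ce^{-s_0d}&&\text{for }d\ge1,\label{eq:exp}\\
\sup|b|&\le|b(z)|+C.\label{eq:sup}
\end{align}
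\end{lemma}

\begin{proof}
Replacing $\theta$ by $\pi-\theta$ if needed, we assume $a\le\pi/2$.

Let $0<d\le1$, $y_1=z+d$, $r=d/2$ and $I=(y_1-r,y_1+r)$. The function $\sin a$ is non-negative, concave and non-decreasing on $[z,\infty)$. So $\sin a\ge\frac12\sin a(y_1)$ on $I$, and $W=V+\log(\frac12\sin a(y_1))$ satisfies $e^W\le\cosh b$ there. By \eqref{eq:V},
\[
W''\ge s_0^2(e^{2W}-1)\quad\text{in }I .
\]
The function
\[
W_1(y)=\log\frac{3r}{s_0\,(r^2-(y-y_1)^2)}
\]
tends to $+\infty$ at both ends of $I$. It satisfies $e^{W_1}\ge6$ and $W_1''\le\frac49s_0^2e^{2W_1}\le s_0^2(e^{2W_1}-1)$. Thus $W-W_1$ is strictly convex wherever it is positive, and it cannot have a positive maximum. The inequality $W(y_1)\le W_1(y_1)$ reads $\cosh b(y_1)\le12/(s_0d)$, which is \eqref{eq:KO}.

On $[z+\frac12,z+1]$ the functions $b$ and $b''$ are now bounded by a constant, hence so is $b'$. By concavity, $a'(z+1)\le a(z+1)$. It follows that $|V'(z+1)|\le C$. Then \eqref{eq:V} gives $|V'(z+d)|\le Ce^{-2s_0d}$ for $d\ge1$, and the same bound for $V$ by integration. Where $V$ is bounded we have $|\theta-\pi/2|^2\le CV$. This proves \eqref{eq:exp} for $\theta-\pi/2$. The bound for $\theta'$ follows by integrating \eqref{eq:P} from infinity.

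Let $B=\max|b|$. If it is attained at $z$ or in $[z+1,\infty)$, then \eqref{eq:sup} is clear. Otherwise it is attained at $z+d$ with $0<d<1$. Then $b'(z+d)=0$, and $|b''|\le\cosh^2B\le C/d^2$ almost everywhere, by \eqref{eq:ab} and \eqref{eq:KO}. Taylor's formula at $z+d$ gives $B-|b(z)|\le C$.
\end{proof}

\subsection{Existence and uniqueness of half-walls}

\begin{proposition}\label{prop:half}
Let $\sigma\in\sS$.
\begin{itemize}
\item[(i)] Exactly one half-wall $\theta$ starts from each $(z,\phi)\in\R\times\Sigma$. We set
\[
J_+(z,\phi)=\theta'(z),\qquad S_+(z,\phi)=\frac12\int_z^\infty\big(\theta'^2+\sigma^2\cos^2\theta\big)\diff y .
\]
\item[(ii)] Let $\sigma_n\in\sS$ converge to $\sigma$ in $L^1_{\rm loc}$, and let $(z_n,\phi_n)\to(z,\phi)$ in $\R\times\Sigma$. The corresponding half-walls satisfy $\theta_n(z_n+\cdot)-\theta(z+\cdot)\to0$ in $H^1\cap W^{1,\infty}(0,\infty)$, and their energies converge to that of $\theta$.
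\item[(iii)] The functions $J_+$ and $S_+$ extend to a neighbourhood of $\R\times\Sigma$. There they are locally Lipschitz, holomorphic in $\phi$, and smooth if $\sigma$ is smooth. They satisfy
\begin{equation}\label{eq:HJ}
\partial_\phi S_+=-J_+,\qquad \partial_zS_+=\tfrac12\big(J_+^2-\sigma(z)^2\cos^2\phi\big)\quad\text{a.e.}
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
\underline{Step 1}: Compactness.
By Lemma~\ref{lem:est} and the equation, half-walls whose starting values are bounded obey a common bound $|\theta-\pi/2|+|\theta'|+|\theta''|\le Ce^{-s_0(y-z)}$. So any sequence of half-walls with data as in (ii) has a subsequence that converges, in the sense of (ii), to a half-wall starting from $(z,\phi)$. In particular (ii) follows from (i).

\medskip\noindent\underline{Step 2}: The linearized problem.
Let $\theta=a+ib$ be a half-wall starting from $(z,\phi)$, and let
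\[
\mathcal Lv=-v''-\sigma^2\cos(2\theta)\,v,\qquad \mathcal L:H^1_0(z,\infty)\to H^{-1}(z,\infty).
\]
Since $\cos2\theta\to-1$ at infinity, $\mathcal L$ is a compact perturbation of the isomorphism $-\partial_y^2+\sigma^2$. The function $\rho=\sin a$ is positive on $(z,\infty)$, and $-\rho''/\rho=a'^2+\sigma^2\cosh(2b)\cos^2a$. For $v\in\mathcal C_c^\infty(z,\infty)$ we have
\[
\int\Big(|v'|^2+\frac{\rho''}\rho|v|^2\Big)=\int\rho^2\,|(v/\rho)'|^2\ge0 ,
\]
and the resulting inequality extends to $H^1_0$ by density. As $\Re\cos2\theta=\cos2a\cosh2b$, we obtain
\[
\Re\langle\mathcal Lv,\bar v\rangle\ge\int\sigma^2\cosh(2b)\sin^2a\,|v|^2 .
\]
So $\mathcal L$ is injective, and therefore an isomorphism.

\medskip\noindent\underline{Step 3}: Proof of (i).
By Step 2 and the implicit function theorem, the solutions of \eqref{eq:P} that are close to $\theta$ in $\pi/2+H^1(z,\infty)$ form a holomorphic family $\theta_\zeta$, where $\zeta=\theta_\zeta(z)$ ranges over a neighbourhood of $\phi$ in $\C$. They extend as solutions to some interval $(z-\eps,\infty)$, and they depend holomorphically on $\zeta$ in $W^{1,\infty}(z-\eps,\infty)$.

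For $(z',\zeta)$ close to $(z,\phi)$, the restriction of $\theta_\zeta$ to $[z',\infty)$ is a half-wall as soon as $\theta_\zeta(z')\in\Sigma$. Indeed, if $0<\Re\phi<\pi$, then $a$ stays in a compact subset of $(0,\pi)$, and so does $\Re\theta_\zeta$. If $\Re\phi=0$, then $a'(z)>0$. So $\Re\theta_\zeta$ increases in a fixed neighbourhood of $z$, and stays in a compact subset of $(0,\pi)$ to the right of it. The case $\Re\phi=\pi$ is symmetric.

Together with Step 1, this shows that the number of half-walls starting from $(z,\phi)$ is finite, and locally constant in $\phi\in\Sigma$. For $\phi=\pi/2$, the function $V$ is non-negative, non-increasing and vanishes at $z$, so $\theta\equiv\pi/2$. The number is therefore $1$ on all of $\Sigma$.

\medskip\noindent\underline{Step 4}: Proof of (iii).
For $(z',\phi')$ near $(z,\phi)$, the equation $\theta_\zeta(z')=\phi'$ defines a $\mathcal C^1$ function $\zeta(z',\phi')$, holomorphic in $\phi'$. We extend $J_+$ and $S_+$ by taking the slope of $\theta_\zeta$ at $z'$ and its energy on $(z',\infty)$. By Step 3, these agree with the previous definitions for $\phi'\in\Sigma$. If we use discs centred in $\Sigma$ for the variable $\phi'$, the local extensions agree with each other by the identity theorem. They have the stated regularity.

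Let $v=\partial_\zeta\theta_\zeta$. An integration by parts shows that the $\zeta$-derivative of the energy of $\theta_\zeta$ on $(z',\infty)$ is $-\theta_\zeta'(z')v(z')$. Its $z'$-derivative is minus the energy density. Since $\partial_{\phi'}\zeta=1/v(z')$ and $\partial_{z'}\zeta=-\theta'_\zeta(z')/v(z')$, we get \eqref{eq:HJ}.
\end{proof}

\subsection{The reduced energy}

A \emph{left half-wall} is a function $\theta$ on $(-\infty,z]$ such that $-\theta(-\cdot)$ is a half-wall for the weight $\sigma(-\cdot)$. By Proposition~\ref{prop:half}, exactly one of them satisfies $\theta(z)=\phi$, for each $\phi\in-\Sigma$. Its slope $J_-(z,\phi)$ at $z$ and its energy $S_-(z,\phi)$ satisfy
\[
\partial_\phi S_-=J_-,\qquad\partial_zS_-=-\tfrac12\big(J_-^2-\sigma(z)^2\cos^2\phi\big).
\]
The strips $\Sigma$ and $-\Sigma$ meet along the imaginary axis. Hence
\[
\cF=S_++S_-\qquad\text{and}\qquad\cJ=\tfrac12(J_++J_-)
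\]
are defined in a neighbourhood of $\R\times i\R$. The terms containing $\sigma$ cancel in the sum, so $\cF$ is of class $\mathcal C^1$, with
\begin{equation}\label{eq:dF}
\partial_\phi\cF=J_--J_+,\qquad\partial_z\cF=\tfrac12(J_+^2-J_-^2).
\end{equation}
Lemma~\ref{lem:basic}(i) gives $\Re J_\pm>0$ on $\R\times i\R$. We have obtained
\begin{equation}\label{eq:transport}
\partial_z\cF+\cJ\,\partial_\phi\cF=0,\qquad\text{with }\Re\cJ>0\text{ on }\R\times i\R .
\end{equation}
By uniqueness, half-walls with a real starting value are real, and $\cF(z,\bar\phi)=\overline{\cF(z,\phi)}$.

We denote by $\theta_{z,\beta}:\R\to\C$ the function made of the two half-walls that take the value $i\beta$ at $z$. We set
\[
F(z)=\cF(z,0)=E_s(\theta_{z,0}),\qquad \Phi(z,\beta)=-\Im\cF(z,i\beta)\quad(\beta\ge0).
\]

\begin{definition}\label{def:mult}
The \emph{multiplicity} of a critical point $z$ of $F$, and of the function $\theta_{z,0}$, is the order of vanishing of $\phi\mapsto J_-(z,\phi)-J_+(z,\phi)$ at $\phi=0$.
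\end{definition}

To compare $F$ with the energy of non-planar magnetizations we use the following result, stated in the original variable.

\begin{theorem}[Ignat {\cite[Theorem~1]{Ignat}}]\label{th:ignat}
Let $s\in\sS$ and $x_0\in\R$. The energy $E_s$ has exactly one minimizer among the $\m\in\mathcal H^1_{\neq}$ with $\m(x_0)=\mathbf e_2$. It has the form $(\sin\theta,\cos\theta,0)$, where $\theta$ increases from $-\pi/2$ to $\pi/2$, vanishes at $x_0$, and solves \eqref{eq:Px} in $\R\setminus\{x_0\}$.
\end{theorem}

\begin{lemma}\label{lem:reduce}
Let $\sigma\in\sS$.
\begin{itemize}
\item[(i)] The map $z\mapsto\theta_{z,0}$ is a bijection from the critical points of $F$ onto the stationary walls. A stationary wall is non-degenerate if and only if its multiplicity is $1$.
\item[(ii)] The domain walls correspond to the local minimizers of $F$.
\item[(iii)] We have $\mathfrak m=\inf F$. Up to rotations about $\mathbf e_1$, the minimizers of \eqref{eq:min} correspond to the global minimizers of $F$.
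\item[(iv)] Let $\sigma_n\in\sS$ have reduced energies $F_n$. If $\sigma_n(z_n+\cdot)$ converges in $L^1_{\rm loc}$ to a constant $c$, then $F_n(z_n)\to2c$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A stationary wall that vanishes at $z$ is made of two half-walls, so it equals $\theta_{z,0}$. Conversely, $\theta_{z,0}$ is increasing, and it solves \eqref{eq:P} across $z$ if and only if $J_+(z,0)=J_-(z,0)$. These two numbers are positive, so by \eqref{eq:dF} the condition means $F'(z)=0$.

Let $v_\pm$ be the derivatives of the two half-walls with respect to their starting value. By Step 2 above, $v_\pm$ is the only $H^1$ solution of the linearized equation on its half-line with $v_\pm(z)=1$. So any solution $v\in H^1(\R)$ equals $v(z)v_\pm$ on the two half-lines. A non-zero one exists if and only if $v_+'(z)=v_-'(z)$, that is, $\partial_\phi J_+(z,0)=\partial_\phi J_-(z,0)$.

(ii) and (iii) By Proposition~\ref{prop:half}(i), the angle in Theorem~\ref{th:ignat} is $\theta_{z,0}$, where $z$ is the $y$-coordinate of $x_0$. So if $\m\in\mathcal H^1_{\neq}$ and $m_1(z)=0$, then $E_s(\m)\ge F(z)$, with equality only for the rotations of $(\sin\theta_{z,0},\cos\theta_{z,0},0)$. Since $m_1$ always has a zero, this proves (iii).

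If $\m$ is $H^1$-close to $(\sin\theta_{z,0},\cos\theta_{z,0},0)$, then $m_1$ has a zero close to $z$. So a local minimizer of $F$ gives a domain wall. The converse holds because $\theta_{z',0}-\theta_{z,0}\to0$ in $H^1$ as $z'\to z$, by Proposition~\ref{prop:half}(ii).

(iv) For $\sigma\equiv c$ we have $\theta_{0,0}(y)=\arctan\sinh(cy)$, whose energy is $2c$. We conclude by Proposition~\ref{prop:half}(ii).
\end{proof}

\begin{proposition}[Existence of a minimizer]\label{prop:exist}
Let $s\in\sS$ have limits $s_\pm$ at $\pm\infty$. Then $F(z)\to2s_\pm$ as $z\to\pm\infty$. If $\mathfrak m<2\min(s_-,s_+)$, the infimum \eqref{eq:min} is attained by a domain wall. This inequality holds if $s$ is non-constant and $s\le s_-=s_+$.
\end{proposition}

\begin{proof}
The limits are given by Lemma~\ref{lem:reduce}(iv). If $\inf F$ is smaller than both of them, it is attained. For the last claim, the test function $x\mapsto\arctan\sinh x$ gives $\mathfrak m\le\int s(x)\cosh^{-2}(x)\diff x<2s_+$.
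\end{proof}

\section{Number of domain walls}\label{sec:count}

We call a weight $\sigma\in\sS$ \emph{regular} if it is smooth and $\sigma'$ has compact support.

\subsection{An elliptic equation}

\begin{lemma}\label{lem:elliptic}
If $\sigma$ is smooth, then $\Phi$ and $-\Phi$ satisfy the strong maximum principle in $\R\times(0,\infty)$.
\end{lemma}

\begin{proof}
Write $\cF(z,i\beta)=U-i\Phi$ and $\cJ(z,i\beta)=p+ir$, with $U,p,r$ real and $p>0$. Equation \eqref{eq:transport} reads $(U-i\Phi)_z=i(p+ir)(U-i\Phi)_\beta$. Separating real and imaginary parts gives
\[
U_\beta=-\frac{\Phi_z+r\Phi_\beta}{p},\qquad U_z=\frac{r\Phi_z+(p^2+r^2)\Phi_\beta}{p}.
\]
Eliminating $U$, we find
\[
\operatorname{div}(A\nabla\Phi)=0,\qquad A=\frac1p\begin{pmatrix}1&r\\ r&p^2+r^2\end{pmatrix}.
\]
The matrix $A$ is smooth, symmetric and positive definite, so Hopf's maximum principle applies.
\end{proof}

\subsection{The profile appears at infinity}

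\begin{proposition}\label{prop:infty}
Let $\sigma$ be regular and $h=\log\sigma$. Then $\Phi$ extends continuously to the closed square $Q=[-\infty,\infty]\times[0,\infty]$. The extension vanishes on the bottom side and on the two vertical sides, and
\[
\Phi(z,\infty)=\pi h'(z)\qquad\text{for all }z\in\R .
\]
\end{proposition}

Note that $h'(y)=s'(x)$.

\begin{proof}
Let $\sigma'$ be supported in $[-R,R]$. Constants may depend on $\sigma$, but not on $(z,\beta)$. We write $\theta=\theta_{z,\beta}=a+ib$ and
\[
\eta=\theta'-\sigma\cos\theta .
\]
The map $\theta\mapsto-\overline{\theta(-\cdot)}$ turns the left half of $\theta$ into a half-wall for $\sigma(-\cdot)$, with the same starting value $i\beta$. It turns $\eta$ into $\overline{\eta(-\cdot)}$. It is therefore enough to prove estimates to the right of $z$.

\medskip\noindent\underline{Step 1}: Two formulas for $\Phi$.
Completing the square in the energy and integrating by parts gives
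\[
\cF(z,i\beta)=\int_\R\Big(\frac{\eta^2}2+\sigma(\sin\theta)'\Big)=\sigma(-R)+\sigma(R)+\int_\R\Big(\frac{\eta^2}2-\sigma'\sin\theta\Big).
\]
Therefore
\begin{equation}\label{eq:Phi1}
\Phi(z,\beta)=\Im\int_\R\Big(\sigma'\sin\theta-\frac{\eta^2}2\Big).
\end{equation}
Since $|a|<\pi/2$, we have $\Re\cos\theta>0$. The principal value of $\log\cos\theta$ is thus a locally Lipschitz function on $\R$. We insert $\sigma'\sin\theta=-h'(\log\cos\theta)'-h'\eta\tan\theta$ and integrate by parts again:
\begin{equation}\label{eq:Phi2}
\Phi(z,\beta)=\int_\R h''\arg(\cos\theta)-\Im\int_\R\Big(h'\eta\tan\theta+\frac{\eta^2}2\Big),
\qquad|\arg(\cos\theta)|<\frac\pi2 .
\end{equation}

\medskip\noindent\underline{Step 2}: A bound on $\eta$.
For $y>z$, equation \eqref{eq:P} gives
\[
\eta'=\sigma\sin\theta\;\eta-\sigma'\cos\theta .
\]
Here $\Re\sin\theta=\sin a\cosh b\ge0$, and $\eta\to0$ at infinity. Hence
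\begin{equation}\label{eq:eta}
|\eta(y)|\le\int_y^\infty|\sigma'|\,|\cos\theta|\qquad(y>z).
\end{equation}
With \eqref{eq:trig}, \eqref{eq:KO} and \eqref{eq:exp}, this yields
\begin{equation}\label{eq:omega}
|\eta(z+d)|\le\omega(d)\coloneqq C(1+|\log d|)e^{-s_0d},\qquad \omega\in L^1\cap L^2(0,\infty).
\end{equation}

\medskip\noindent\underline{Step 3}: The bottom and the vertical sides.
We have $\Phi(z,0)=0$ because $\theta_{z,0}$ is real. Let $z<-R-1$. By \eqref{eq:exp}, the functions $|\cos\theta|$ and $|\Im\sin\theta|$ are at most $Ce^{-s_0|z|}$ on $[-R,R]$. By \eqref{eq:eta} and its analogue on the left, $\eta$ vanishes outside $[z,R]$ and $|\eta|\le Ce^{-s_0|z|}$. So \eqref{eq:Phi1} shows that $\Phi(z,\beta)\to0$ as $z\to-\infty$, uniformly in $\beta$. The case $z\to+\infty$ is symmetric.

\medskip\noindent\underline{Step 4}: The limit of the half-walls as $\beta\to\infty$.
Let $z_n\to z\in\R$ and $\beta_n\to\infty$. Set $\theta_n(d)=\theta_{z_n,\beta_n}(z_n+d)$ for $d\ge0$, and define $\eta_n(d)$ accordingly. By Lemma~\ref{lem:est}, a subsequence converges in $\mathcal C^1_{\rm loc}(0,\infty)$ to a solution $\theta_\infty=a_\infty+ib_\infty$ of \eqref{eq:P} with weight $\sigma(z+\cdot)$. This solution tends to $\pi/2$ at infinity, and $a_\infty$ is non-decreasing with values in $[0,\pi/2]$. We claim that
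\begin{equation}\label{eq:claim}
a_\infty\equiv\pi/2\quad\text{and}\quad b_\infty>0\qquad\text{on }(0,\infty).
\end{equation}

The function $Z_n=e^{i\theta_n}$ solves the Riccati equation
\[
Z_n'=\frac i2\,\sigma(z_n+d)\,(1+Z_n^2)+i\eta_nZ_n,\qquad Z_n(0)=e^{-\beta_n}.
\]
As long as $|Z_n|\le1$ we have $|Z_n'|\le1+\omega|Z_n|$. By Gr\"onwall's lemma, there is $d_0>0$ such that, for large $n$,
\begin{equation}\label{eq:Z}
|Z_n(d)|\le C(e^{-\beta_n}+d)\le\tfrac12\qquad(0\le d\le d_0).
\end{equation}
So $Z=e^{i\theta_\infty}$ satisfies $|Z(d)|\le Cd$ near $0$. As $d\,\omega(d)\to0$, the Riccati equation gives $Z'(d)\to\frac i2\sigma(z)$, and hence $Z(d)\sim\frac i2\sigma(z)d$ as $d\to0$. This means that $a_\infty(d)\to\pi/2$ and $b_\infty(d)\to+\infty$. By monotonicity, $a_\infty\equiv\pi/2$. Then $b_\infty''=\sigma^2\sinh b_\infty\cosh b_\infty$, and the argument of Lemma~\ref{lem:basic}(i) shows that $b_\infty$ has no zero. This proves \eqref{eq:claim}.

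\medskip\noindent\underline{Step 5}: The top side.
By \eqref{eq:claim}, we have $\cos\theta_\infty=-i\sinh b_\infty$, whose argument is $-\pi/2$. The limits of $\eta_n$ and of $\tan\theta_n$ are purely imaginary, so the limits of $\eta_n^2$ and of $\eta_n\tan\theta_n$ are real.

The functions $\tan\theta_n$ are uniformly bounded on bounded intervals for large $n$. On $[0,d_0]$ this follows from \eqref{eq:Z}, and beyond $d_0$ from locally uniform convergence. By \eqref{eq:omega}, dominated convergence applies to the part $y>z_n$ of the integrals in \eqref{eq:Phi2}. The same holds for the part $y<z_n$, where the limit of $\arg(\cos\theta)$ is $+\pi/2$. Therefore
\[
\Phi(z_n,\beta_n)\longrightarrow\frac\pi2\int_{-\infty}^zh''-\frac\pi2\int_z^\infty h''=\pi h'(z).
\]
The limit does not depend on the subsequence. Since $h'$ is continuous with compact support, this and Step 3 prove the proposition.
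\end{proof}

\subsection{Behaviour near a stationary wall}

In this subsection no regularity is assumed. The first step of the next proof uses Liouville's theorem, in the spirit of Ushiki's argument for entire maps \cite{Ushiki}.

\begin{lemma}\label{lem:local}
Let $\sigma\in\sS$ be non-constant and let $z_0$ be a critical point of $F$. Its multiplicity $\mu$ is finite, and $z_0$ is an isolated critical point. There is a real number $c\ne0$ such that, with $J_0=\cJ(z_0,0)>0$ and $w=z-z_0+i\beta/J_0$,
\begin{equation}\label{eq:local}
F(z)-F(z_0)\sim c\,(z-z_0)^{\mu+1},\qquad
\Phi(z,\beta)=c\Im(w^{\mu+1})+o(|w|^{\mu+1})
\end{equation}
as $(z,\beta)\to(z_0,0)$.
\end{lemma}

\begin{proof}
For $(z,\phi)$ near $(z_0,0)$, let $\zeta(z,\phi)$ be the value at $z_0$ of the solution of $\psi'(y)=\cJ(y,\psi(y))$ with $\psi(z)=\phi$. The function $\zeta$ is $\mathcal C^1$ and holomorphic in $\phi$, with $\zeta(z_0,\phi)=\phi$ and $\partial_z\zeta(z_0,0)=-J_0$. By \eqref{eq:transport},
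\begin{equation}\label{eq:char}
\cF(z,\phi)=\cF\big(z_0,\zeta(z,\phi)\big).
\end{equation}

\medskip\noindent\underline{Step 1}: The multiplicity is finite.
Let $X$ be the set of $z$ such that $J_+(z,\cdot)=J_-(z,\cdot)$ on $i\R$. By analyticity, it is the set of critical points of infinite multiplicity. It is closed by continuity, and open by \eqref{eq:char} and \eqref{eq:dF}. Suppose that it is not empty, so that $X=\R$.

Fix $z$ and set $g(\phi)=J_\pm(z,\phi)/\cos\phi$ for $\phi\in\pm\Sigma$. The two definitions agree on $i\R$. By uniqueness of half-walls, $J_\pm(z,\pm\pi-\phi)=-J_\pm(z,\phi)$. So the singularities of $g$ at $\pm\pi/2$ are removable, and
\[
g(\pi+i\beta)=g(-i\beta)=g(-\pi+i\beta)\qquad(\beta\in\R).
\]
By Morera's theorem, the $2\pi$-periodic extension of $g$ is entire. By Lemma~\ref{lem:basic}(ii) and symmetry, $\Re g\ge0$. Hence $g$ is a constant, say $\gamma(z)$. The function $\gamma=J_+(\cdot,0)$ is positive and locally Lipschitz.

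Every half-wall now solves $\theta'=\gamma\cos\theta$. Differentiating and comparing with \eqref{eq:P}, we find
\[
\gamma'+(\sigma^2-\gamma^2)\sin\theta=0\quad\text{a.e.}
\]
along each half-wall with values in $[0,\pi/2)$. The half-walls starting from $(z,0)$ and $(z,\pi/4)$ never meet, since they solve the same first-order equation. So $\sigma=\gamma$ and $\gamma'=0$ a.e.\ on $(z,\infty)$, for every $z$. Then $\sigma$ is constant, a contradiction.

\medskip\noindent\underline{Step 2}: The expansion.
By \eqref{eq:dF} we have $\cF(z_0,\zeta)=F(z_0)+c_1\zeta^{\mu+1}+O(|\zeta|^{\mu+2})$ with $c_1\neq0$. The number $c_1$ is real because $\cF(z_0,\bar\zeta)=\overline{\cF(z_0,\zeta)}$. Since $\zeta(z,i\beta)=-J_0\bar w+o(|w|)$, formula \eqref{eq:char} gives \eqref{eq:local} with $c=c_1(-J_0)^{\mu+1}$. It also gives $F'(z)=\partial_\phi\cF(z_0,\zeta(z,0))\,\partial_z\zeta(z,0)$, which is non-zero for $z\neq z_0$ close to $z_0$.
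\end{proof}

\subsection{From stationary walls to notches}

The following notion records the signs of $\Phi$ near the real axis. It is stable under small uniform perturbations of $\Phi$.

\begin{definition}
Let $(\eps_0,\dots,\eps_n)$ be an alternating pattern. A \emph{comb} for $\sigma$ with these signs consists of a number $\delta>0$ and of pairwise disjoint closed segments $T_0,\dots,T_n\subset\R\times[0,\infty)$, called \emph{teeth}, with the following properties. The tooth $T_j$ joins a point $(t_j,0)$ to a point $P_j$, where $t_0<\dots<t_n$, and
\[
\eps_j\Phi>-\delta\ \text{ on }T_j,\qquad\eps_j\Phi(P_j)>\delta .
\]
\end{definition}

\begin{lemma}\label{lem:comb}
If a non-constant weight $\sigma\in\sS$ has a comb with signs $(\eps_0,\dots,\eps_n)$, then it shows the pattern $(\eps_0,\dots,\eps_n)$.
\end{lemma}

\begin{proof}
\underline{Step 1}: Regular weights.
We work in the square $Q$ of Proposition~\ref{prop:infty}. Let $O_j$ be the connected component of $\{\eps_j\Phi>\delta\}$ that contains $P_j$. It is open in $Q$, it avoids the bottom and the vertical sides, and $\eps_j\Phi=\delta$ on its relative boundary, which is not empty. So the maximum of $\eps_j\Phi$ over $\overline{O_j}$ is attained in $O_j$, and $\Phi$ is not constant on $O_j$. By Lemma~\ref{lem:elliptic}, $O_j$ must meet the top side, at some point $(\xi_j,\infty)$. There we have $\eps_j\sigma'(\xi_j)>0$.

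Join $P_j$ to $(\xi_j,\infty)$ by a path in $O_j$. Together with $T_j$, it forms a path $\Gamma_j$ from the bottom to the top of $Q$, on which $\eps_j\Phi>-\delta$. Since $\eps_{j\pm1}=-\eps_j$, the path $\Gamma_j$ does not meet $O_{j\pm1}$. The teeth are disjoint, so $\Gamma_j\cap\Gamma_{j+1}=\emptyset$. Two disjoint paths that cross a square from bottom to top have their end points in the same order. Hence $\xi_0<\dots<\xi_n$, and $\sigma$ shows the pattern.

\medskip\noindent\underline{Step 2}: General weights.
If $K(\sigma)=\infty$, then $\sigma$ shows every pattern. Otherwise, take the regular weights $\sigma_k\to\sigma$ of Lemma~\ref{lem:approx} in the appendix. By Proposition~\ref{prop:half}(ii), their functions $\Phi_k$ converge to $\Phi$ uniformly on compact subsets of $\R\times[0,\infty)$. So the given comb is a comb for $\sigma_k$ when $k$ is large. Step 1 gives points $\xi_0<\dots<\xi_n$ with $\eps_j\sigma_k'(\xi_j)>0$, and Lemma~\ref{lem:approx} concludes.
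\end{proof}

\begin{proposition}\label{prop:key}
Let $\sigma\in\sS$ be non-constant. Let $z_1<\dots<z_l$ be consecutive critical points of $F$, and let $M$ be the sum of their multiplicities. Let $\kappa_0$ be the sign of $F'$ just to the left of $z_1$, and $\kappa_i$ its sign just to the right of $z_i$. Then $\sigma$ shows an alternating pattern of length $M+1$ that contains $(\kappa_0,\dots,\kappa_l)$ as a subsequence.
\end{proposition}

\begin{proof}
Let $\mu_i$, $c_i$ and $w$ be given by Lemma~\ref{lem:local} at $z_i$. By the first part of \eqref{eq:local}, the sign of $c_i$ is $\kappa_i$, and $\kappa_{i-1}=(-1)^{\mu_i}\kappa_i$. Consider the $\mu_i+1$ rays
\[
\arg w=\frac{(k+\frac12)\pi}{\mu_i+1},\qquad k=\mu_i,\ \mu_i-1,\ \dots,\ 0,
\]
which leave $(z_i,0)$ and are listed from left to right. By \eqref{eq:local}, $\Phi$ has the strict sign $(-1)^k\kappa_i$ on a short initial segment of the ray of index $k$, except at its foot, where $\Phi=0$. These signs alternate, starting with $\kappa_{i-1}$ and ending with $\kappa_i$.

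We take the segments so short that those attached to different critical points are disjoint. For each $i\ge2$ we discard the leftmost one. There remain $M+1$ segments with alternating signs $\eps_0,\dots,\eps_M$, and $(\kappa_0,\dots,\kappa_l)$ is a subsequence of these signs. Choose $\delta>0$ smaller than all the values of $|\Phi|$ at their tips. Finally, move the $j$-th segment to the right by $j\tau$, with $\tau>0$ small. The segments become pairwise disjoint, and by continuity they form a comb. We conclude by Lemma~\ref{lem:comb}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:reduce}, we have to count the critical points and the local minimizers of $F$.

(i) By Lemma~\ref{lem:local}, a compact interval contains finitely many critical points. By Proposition~\ref{prop:key}, their total multiplicity is at most $K(\sigma)=K(s)$. The interval is arbitrary, so (i) follows.

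(ii) We apply Proposition~\ref{prop:key} to all the critical points, if there are any. The point $z_i$ is a local minimizer if and only if $(\kappa_{i-1},\kappa_i)=(-,+)$, and two such pairs cannot overlap. If there are $n$ local minimizers, then $\sigma$ shows the pattern $(-,+,\dots,-,+)$ of length $2n$. So $n\le N(s)$.

(iii) Let $F_L$ be the reduced energy of $\sigma(\cdot/L)$. If $p$ is a Lebesgue point of $\sigma$, then $\sigma(p+\cdot/L)\to\sigma(p)$ in $L^1_{\rm loc}$. By Lemma~\ref{lem:reduce}(iv), $F_L(Lp)\to2\sigma(p)$. So if $\sigma$ shows a pattern $(\eps_j)$, then for large $L$ the function $F_L'$ takes the signs $\eps_j$ at an increasing sequence of points. It follows that $F_L$ has at least $K(s)$ distinct critical points and at least $N(s)$ local minimizers. Dilation does not change $K$ and $N$. By (i) and (ii) these numbers are exact, and all the multiplicities equal $1$.

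(iv) Existence is given by Proposition~\ref{prop:exist}. If $s$ shows a pattern that starts with $+$, then $s(p_0)<1$, and a $-$ can be added in front by using a point far to the left. Likewise a pattern that ends with $-$ can be followed by a $+$. So the longest alternating pattern is $(-,+,\dots,-,+)$, and $K(s)+1=2N(s)$.
\end{proof}

\section{Consequences and limits of the result}\label{sec:cons}

\subsection{A single notch}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
We first recall the pointwise energy inequality of \cite{CCFGP}, which needs no regularity. Let $\theta$ be a solution of \eqref{eq:P} with finite energy and limits $\pm\pi/2$. Then $\theta'$ and $\cos\theta$ belong to $H^1(\R)$, so $D=\theta'^2-\sigma^2\cos^2\theta$ tends to $0$ at $\pm\infty$. In the sense of distributions, $D'=-\cos^2\theta\,(\sigma^2)'$. Thus $D$ is non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$, and
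\begin{equation}\label{eq:pointwise}
|\theta'|\ge\sigma|\cos\theta|\quad\text{a.e.}
\end{equation}
By continuity, $|\theta'|\ge s_0|\cos\theta|$ everywhere. If $\theta'$ had a zero, then $\cos\theta$ would vanish there too, and $\theta$ would be constant. So $\theta$ is increasing, and it is a stationary wall.

The weight $\sigma$ does not show the pattern $(+,-)$, so $K(\sigma)\le1$. By Theorem~\ref{th:main}(i), $F$ has at most one critical point, and its multiplicity is $1$. If it exists, Proposition~\ref{prop:key} shows that $F'<0$ on its left and $F'>0$ on its right. It is then the only global minimizer of $F$, and $\mathfrak m$ is strictly smaller than the limits $2s_\pm$ of $F$. The converse and the case $s_-=s_+$ are contained in Proposition~\ref{prop:exist}. The claim on minimizers follows from Lemma~\ref{lem:reduce}(iii), and oddness from uniqueness.

In the variable $x$, inequality \eqref{eq:pointwise} reads $\partial_x\theta_s\ge\cos\theta_s$. Integrating from $x_s$ gives $|\theta_s(x)|\ge\arctan\sinh|x-x_s|$, which is \eqref{eq:decay}.
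\end{proof}

\begin{remark}
Estimate \eqref{eq:decay} is optimal in this class. Indeed, take an even Lipschitz notch $s$, equal to $1$ outside a compact set, with $s(0)<1$. The wall of $s(\cdot/L)$ vanishes at $0$. By Proposition~\ref{prop:half}(ii), it converges to $\arctan\sinh x$ as $L\to\infty$, and this limit satisfies \eqref{eq:decay} with equality.

The same example shows that the bound $\pi\exp(-\int_0^{|x|}\diff u/s(u))$, stated in the December 2024 preprint version of \cite{CCFGP}, does not hold in general. It would give $2\arctan e^{-x}\le\pi e^{-x/s(0)}$ for all $x>0$, which is false for large $x$. Estimate \eqref{eq:decay} replaces it.
\end{remark}

\subsection{Periodic wires}

\begin{proof}[Proof of Theorem~\ref{th:per}]
We still write $T$ for the period in the variable $y$. The functions $F$ and $\Phi$ are $T$-periodic in $z$. By Lemma~\ref{lem:local}, $F$ has finitely many critical points in $[0,T)$, of finite total multiplicity $M$. It has at least one local minimizer per period, and as many local maximizers as local minimizers. All the claims therefore follow once we prove $M\le2\nu$.

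We carry out the construction of Proposition~\ref{prop:key} for the critical points in $[0,T)$, now discarding the leftmost ray at each of them. We then repeat the resulting $M$ teeth periodically. Any $n$ consecutive periods provide a comb with $nM$ teeth, and $\delta$ does not depend on $n$.

For a positive integer $k$, let $I=(-kT,(n+k)T)$, and let $\tilde\sigma$ be equal to $\sigma$ on $I$ and to $1$ elsewhere. We apply Proposition~\ref{prop:half}(ii) after translating each tooth back to the first period. It shows that $\tilde\Phi-\Phi\to0$ as $k\to\infty$ on the teeth of the first $n$ periods, uniformly in $n$. So we can fix $k$, independently of $n$, such that these teeth form a comb for $\tilde\sigma$.

In a pattern shown by $\tilde\sigma$, only the first and the last pair $(p_j,q_j)$ can fail to lie in $I$. Hence $N(\tilde\sigma)\le N(\sigma;I)+2$. By Lemma~\ref{lem:comb} and periodicity,
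\[
nM-1\le K(\tilde\sigma)\le2N(\tilde\sigma)+1\le2N\big(\sigma;(0,(n+2k)T)\big)+5 .
\]
Dividing by $n$ and letting $n\to\infty$ gives $M\le2\nu$.
\end{proof}

\subsection{Monotonicity cannot be dropped}

For one notch, Corollary~\ref{cor:one} covers all solutions of finite energy with limits $\pm\pi/2$. This has no analogue for two notches.

\begin{proposition}\label{prop:nonmon}
For every $n$ there is a smooth $s\in\sS$, equal to $1$ outside a compact set and with $N(s)=2$, such that \eqref{eq:Px} has at least $n$ solutions of finite energy with $\theta(\pm\infty)=\pm\pi/2$.
\end{proposition}

\begin{proof}
Let $\sigma_1\in\sS$ be smooth, equal to $1$ outside $(0,1)$, with exactly one notch. Let $\sigma(y)=\sigma_1(|y|-L)$ with $L>0$. For $\phi\in[0,\pi/2]$, let $\theta^\phi$ be the half-wall starting from $(L,\phi)$, continued to $\R$ as a solution of \eqref{eq:P}. Its slope $J(\phi)\geq0$ at $L$ is continuous in $\phi$ and does not depend on $L$. For $\phi=0$, multiplying the equation by $2\theta'$ and integrating gives
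\[
0<J(0)^2=-\int_L^\infty\sigma^2\,(\cos^2\theta^0)'<1 .
\]
On $[0,L]$ we have $\sigma=1$. So $\theta^0$ follows there a closed orbit of the pendulum around the origin, and this orbit does not depend on $L$.

The vector $(\theta^\phi,(\theta^\phi)')$ never vanishes. Let $\alpha(\phi)$ be its polar angle at $y=0$, obtained by continuation from the value in $[0,\pi/2]$ at $y=L$. The function $\alpha$ is continuous, $\alpha(\pi/2)=0$, and $\alpha(0)\to\infty$ as $L\to\infty$. For large $L$ there are thus at least $n$ values of $\phi$ with $\alpha(\phi)\in\pi/2+\pi\Z$. For each of them $\theta^\phi(0)=0$. As $\sigma$ is even, $\theta^\phi$ is odd, so it has finite energy and limits $\pm\pi/2$.
\end{proof}

\appendix

\section{Approximation without new notches}

\begin{lemma}\label{lem:approx}
Let $\sigma\in\sS$ be non-constant with $K(\sigma)<\infty$. There are regular weights $\sigma_k\in\sS$ that converge to $\sigma$ in $L^1_{\rm loc}$ and have the following property. If $(\eps_0,\dots,\eps_n)$ is alternating and $\eps_j\sigma_k'(\xi_j)>0$ at some points $\xi_0<\dots<\xi_n$, then $\sigma$ shows the pattern $(\eps_0,\dots,\eps_n)$.
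\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of Lebesgue points of $\sigma$. The restriction $\sigma|_\Lambda$ has one-sided limits at every point, since otherwise $\sigma$ would show arbitrarily long alternating patterns. At a point of $\Lambda$, both limits must equal the value of $\sigma$. So $\sigma|_\Lambda$ is continuous.

Choose a finite set $\Lambda_k\subset\Lambda$ that meets every subinterval of $[-k,k]$ of length $1/k$. Let $\sigma_k$ be a smooth function that equals $\sigma$ on $\Lambda_k$, is monotone between consecutive points of $\Lambda_k$, and is constant on the two remaining half-lines. Then $\sigma_k\in\sS$ and $\sigma_k\to\sigma$ pointwise on $\Lambda$, hence in $L^1_{\rm loc}$.

If $\eps_j\sigma_k'(\xi_j)>0$, then $\xi_j$ lies between two consecutive points $p_j<q_j$ of $\Lambda_k$ with $\eps_j(\sigma(q_j)-\sigma(p_j))>0$. Since the signs alternate, $\xi_j$ and $\xi_{j+1}$ lie in different intervals. So $q_j\le p_{j+1}$.
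\end{proof}

\end{document}
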